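\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,longtable,tikz,url}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Lrot}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pat}[1]{(\textnormal{#1})}
\newcommand{\theme}[1]{\hline\multicolumn{3}{l}{\emph{#1}}\\*}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\wdef}{wdef}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\makl}{makl}
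\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\arraystretch}{1.3}

\title[Homomesies on permutations]{Homomesies on permutations:
a short proof of the 122 instances from the FindStat study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elder, Lafreni\`ere, McNicholas, Striker and Welch established 122 homomesies
for permutation statistics, mostly one small family at a time. We give a short,
self-contained proof of all of them, with their averages and the accompanying
non-homomesy statements. The Lehmer code rotation is handled by a chessboard
coloring, the reverse and complement by one criterion for weighted inversion
numbers, and the Kreweras complement by a symmetry of the sum of the
permutation matrices in an orbit.
\end{abstract}

\maketitle

\section{Introduction}

A statistic on a finite set is \emph{homomesic} for a bijection of that set if
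all orbits give it the same average \cite{PR}. Permutations supply many
examples. Elder, Lafreni\`ere, McNicholas, Striker and Welch \cite{ELMSW} tested
the bijections and statistics on $S_n$ in the FindStat database \cite{FindStat}.
They proved the 117 homomesies suggested by the data, and five more. The purpose
of this paper is to derive the whole list from a few elementary observations.

Here is a typical argument. For $\sigma\in S_6$, let $(a,b,c)$ be the first three
entries of the Lehmer code. Along an orbit of the Lehmer code rotation, the pair
$(a,c)$ stays on one color of a $6\times4$ chessboard. For each value of $b$, it
visits the squares of that color equally often. The peak
$\sigma_1<\sigma_2>\sigma_3$ occurs when $a\le b$ and $c<b$, which describes a
$(b+1)\times b$ rectangle (Figure~\ref{fig:board}). Such a rectangle has as many
black squares as white ones, so all orbits contain this peak equally often.

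\begin{figure}[ht]
\begin{tikzpicture}[scale=0.5]
  \foreach \x in {0,2,4} {\foreach \y in {0,2} {
    \fill[black!30] (\x,\y) rectangle +(1,1);
    \fill[black!30] (\x+1,\y+1) rectangle +(1,1);}}
  \draw (0,0) grid (6,4);
  \draw[line width=2pt,red] (0,0) rectangle (4,3);
  \node at (3,-0.6) {$a$};
  \node at (-0.6,2) {$c$};
\end{tikzpicture}
\caption{The pairs $(a,c)$ that give a peak when $b=3$. Six are black and six are
white.}\label{fig:board}
\end{figure}

We prove Theorems \ref{thm:L}, \ref{thm:both}, \ref{thm:C}, \ref{thm:R},
\ref{thm:F} and \ref{thm:K}. These are the six main theorems of \cite{ELMSW}
(numbered 4.7, 5.7, 5.8, 5.9, 6.9 and 7.3 there), with the five additional
homomesies included. The further results of that paper on the sizes and numbers
of orbits are neither used nor reproved.

Section~\ref{sec:methods} explains where the savings come from, and
Section~\ref{sec:back} fixes notation and reviews earlier work. The maps are
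then treated in the following order.
\begin{itemize}
\item Section~\ref{sec:L}: the Lehmer code rotation ($45+2$ instances).
\item Section~\ref{sec:RC}: the complement and reverse ($2\cdot22+13+5+2$
instances).
\item Section~\ref{sec:F}: the Foata bijection and three related maps ($4$
instances).
\item Section~\ref{sec:K}: the Kreweras complement and its inverse ($2\cdot3+1$
instances).
\end{itemize}

\section{Summary of methods}\label{sec:methods}

Most proofs in \cite{ELMSW} evaluate the orbit sum of a particular statistic. We
instead show by symmetry that a whole vector space of statistics is homomesic.
Membership in the space is usually visible from the definition, and the average
is the expectation for a random permutation.

For the \textbf{Lehmer code rotation}, the space is spanned by the functions of
two adjacent code entries, the indicators of peaks, and the indicators of
inversions of distance $2$ (Proposition~\ref{prop:L}). The last two families are
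the delicate ones. In \cite[Subsection 4.3]{ELMSW}, each requires explicit sums
in three parity cases, and the second also requires a description in terms of
the code. Here the first follows from the rectangle above and the second from a
color-preserving involution. The separate summations for the pattern statistics
and the rank disappear as well.

For the \textbf{reverse} and \textbf{complement}, a single criterion
(Proposition~\ref{prop:RC}) decides homomesy under both maps for 37 of the 40
FindStat statistics. It replaces the individual calculations and also the
individual counterexamples.

For the \textbf{Kreweras complement}, one identity (Lemma~\ref{lem:K}) treats the
last and middle entries together. We need no formula for the iterates of the
map, no knowledge of its order, and no cases for reduction modulo $n$.

\section{Background}\label{sec:back}

\subsection{Permutations}

Throughout, $n\ge2$ and $\sigma=\sigma_1\ldots\sigma_n$ is a permutation of
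$\{1,\ldots,n\}$. Statistics are labeled by their FindStat identifiers. The
averages listed for Statistics 494, 1520 and 1556 presuppose $n\ge3$. We write
$[P]$ for $1$ if $P$ holds and for $0$ otherwise.

\begin{definition}
For $i<j$, let $x_{ij}=[\sigma_i>\sigma_j]$ indicate an \textbf{inversion}, and
let $d_i=x_{i,i+1}$ indicate a \textbf{descent}. The number of inversions of
\textbf{distance} $k$ is $D_k=\sum_i x_{i,i+k}$. The inversion number, descent
number, major index, and numbers of inner peaks and inner valleys are
\[
\inv=\sum_kD_k,\quad \des=D_1,\quad \maj=\sum_i i\,d_i,\quad
\pk=\sum_{i=1}^{n-2}(1-d_i)d_{i+1},\quad \val=\sum_{i=1}^{n-2}d_i(1-d_{i+1}).
\]
\end{definition}

\begin{definition}
A pattern in parentheses denotes its number of \textbf{occurrences}. These are
the subsequences of $\sigma$ ordered like the pattern, in which letters not
separated by a dash occupy adjacent positions. Following \cite{BS}, set
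\begin{align*}
\stat&=\pat{13-2}+\pat{21-3}+\pat{32-1}+\pat{21},\\
\stat'&=\pat{13-2}+\pat{31-2}+\pat{32-1}+\pat{21},\\
\makl&=\pat{1-32}+\pat{31-2}+\pat{32-1}+\pat{21}.
\end{align*}
\end{definition}

\begin{definition}
The \textbf{reverse} and \textbf{complement} are given by
$\R(\sigma)_i=\sigma_{n+1-i}$ and $\Comp(\sigma)_i=n+1-\sigma_i$.
\end{definition}

\subsection{Homomesy}

We use four immediate consequences of the definition.
\begin{itemize}
\item The homomesic statistics of a map form a vector space containing the
constants.
\item A map and its inverse have the same homomesic statistics.
\item For an involution $X$, a statistic $f$ is homomesic exactly when
$f+f\circ X$ is constant.
\item The orbit average of a homomesic statistic is its expectation on a
uniformly random $\sigma\in S_n$.
\end{itemize}
In a random permutation, the letters in $k$ given positions take each relative
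order with probability $1/k!$. Thus a given inversion has probability $\frac12$,
a given peak or valley has probability $\frac13$, and a given double ascent or
double descent has probability $\frac16$. Each $\sigma_i$ has expectation
$\frac{n+1}2$. Nearly all the averages below follow from these values by
linearity, and we comment only on the others.

\subsection{Prior work on homomesy on permutations}

The closest work is \cite{ELMSW}, which contains the only other proof of the full
list that we know. Several ingredients come from there, and we prove each one
again. These are the distribution of code entries along an orbit
(Lemma~\ref{lem:orbit}), the descriptions of descents, extrema and rank by the
code, and the effect of $\R$ and $\Comp$ on an inversion. Our arguments for
Statistics 155, 662, 702, 798 and 1332, and for Theorem~\ref{thm:F}, are condensed
versions of theirs.

Weighted inversion numbers were studied by Kadell \cite{Kadell}. The statistics
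$D_k$ and the expansion of $\sum i\sigma_i$ in inversions appear in work of Sack
and \'Ulfarsson \cite{SU}. Our expansion of $\stat$ is equivalent to an identity
of Burstein \cite{Burstein}. Dowling and Lafreni\`ere \cite{DL} prove homomesies
for rotation by counting the pairs $(i,\sigma_i)$ over an orbit, and we apply this
device to the Kreweras complement. They also obtain orbit averages from global
ones, as we do. For a different family of maps, Mao \cite{Mao} settles
conjectures of La\,Croix and Roby and of Sheridan-Rossi by telescoping, the
mechanism also at work in Section~\ref{sec:F}.

\section{Lehmer code rotation}\label{sec:L}

We define the map and state its homomesies. We then find three families of
homomesic statistics and check that they span the whole list.

\begin{definition}
The \textbf{Lehmer code} of $\sigma$ is $(L_1,\ldots,L_n)$, where
$L_i=\sum_{j>i}x_{ij}$. Thus $\sigma_i$ is the $(L_i+1)$-st smallest letter not
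used before position $i$. So the code is a bijection from $S_n$ to
$\Z_n\times\Z_{n-1}\times\cdots\times\Z_1$, where $\Z_k=\{0,\ldots,k-1\}$ with
addition modulo $k$. The \textbf{Lehmer code rotation} $\Lrot$ adds
$(1,\ldots,1)$ to the code.
\end{definition}

\begin{thm}\label{thm:L}
Under $\Lrot$, each $L_i$ is homomesic with average $\frac{n-i}2$, each $d_i$ is
homomesic with average $\frac12$, and the following $45$ statistics are homomesic
with the averages shown.
\end{thm}

{\small
\begin{longtable}{p{2.2cm}p{9.3cm}p{3.2cm}}
Stat & Description & Average\\
\theme{Statistics related to inversions}
18, 246 & inversions $\inv$; non-inversions $\binom n2-\inv$ & $n(n-1)/4$\\
495 & inversions of distance at most $2$: $D_1+D_2$ & $(2n-3)/2$\\
1556, 1557 & inversions of the third entry, $L_3$; of the second, $L_2$
  & $\frac{n-3}2$; $\frac{n-2}2$\\
\theme{Statistics related to descents}
4, 833 & $\maj$; comajor index $\sum(n-i)d_i$ & $n(n-1)/4$\\
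21, 245 & descents $\des$; ascents $n-1-\des$ & $(n-1)/2$\\
470 & runs: $\des+1$ & $(n+1)/2$\\
1114, 1115 & odd descents $d_1+d_3+\cdots$; even descents $d_2+d_4+\cdots$
  & $\frac12\lceil\frac{n-1}2\rceil$; $\frac12\lfloor\frac{n-1}2\rfloor$\\
23, 353 & $\pk$; $\val$ & $(n-2)/3$\\
365, 366 & double ascents $\pat{123}$; double descents $\pat{321}$ & $(n-2)/6$\\
35, 834 & left outer peaks $\pk+d_1$; right outer peaks $\pk+1-d_{n-1}$
  & $(2n-1)/6$\\
92 & outer peaks: $\pk+d_1+1-d_{n-1}$ & $(n+1)/3$\\
99 & valleys including the boundary: $\val+1-d_1+d_{n-1}$ & $(n+1)/3$\\
483 & changes of direction: $\pk+\val$ & $(2n-4)/3$\\
638 & up-down runs: $1+d_1+\pk+\val$ & $(4n+1)/6$\\
836, 837 & descents and ascents of distance $2$: $D_2$; $n-2-D_2$ & $(n-2)/2$\\
\theme{Statistics related to permutation patterns}
355--360 & $\pat{21-3}$; $\pat{13-2}$; $\pat{12-3}$; $\pat{31-2}$;
  $\pat{23-1}$; $\pat{32-1}$ & $(n-1)(n-2)/12$\\
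423, 435, 437 & $\pat{1-2-3}+\pat{1-3-2}$; $\pat{2-1-3}+\pat{2-3-1}$;
  $\pat{3-1-2}+\pat{3-2-1}$ & $\frac13\binom n3$\\
709 & $\pat{14-2-3}+\pat{14-3-2}$ & $\frac1{12}\binom{n-1}3$\\
1084 & the number of $j>2$ with $\sigma_1<\sigma_2<\sigma_j$ & $(n-2)/6$\\
\theme{Other statistics}
7, 991 & right-to-left maxima $\sum[L_i=n-i]$; minima $\sum[L_i=0]$
  & $1+\frac12+\cdots+\frac1n$\\
20 & rank in lexicographic order, from $1$ to $n!$ & $(n!+1)/2$\\
54 & first entry: $\sigma_1=L_1+1$ & $(n+1)/2$\\
325 & width of the associated tree & $(n+1)/2$\\
692, 796 & $\stat$; $\stat'$ & $n(n-1)/4$\\
1377, 1379 & $\maj-\inv$; $\maj+\inv$ & $0$; $n(n-1)/2$\\
1640 & ascent tops preceded by all smaller letters & $1-1/n$\\
\hline
\end{longtable}}

\subsection{Orbit structure}

\begin{lem}\label{lem:code}
The Lehmer code has the following properties.
\begin{enumerate}
\item The entries $L_i,\ldots,L_k$ determine the relative ranks of
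$\sigma_i,\ldots,\sigma_k$ within $\{\sigma_i,\ldots,\sigma_n\}$.
\item $d_i=[L_i>L_{i+1}]$.
\item $L_i(\Comp(\sigma))=n-i-L_i(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The letter $\sigma_i$ is the $(L_i+1)$-st smallest in
$\{\sigma_i,\ldots,\sigma_n\}$, the letter $\sigma_{i+1}$ is the $(L_{i+1}+1)$-st
smallest of those that remain, and so on. This gives (1). It also gives (2),
since exactly $L_i$ of the remaining letters are below $\sigma_i$. Part (3) holds
because $\Comp$ replaces $x_{ij}$ by $1-x_{ij}$.
\end{proof}

Fix $i$ and put $m=n-i$. When $m\ge2$, the triple $(L_i,L_{i+1},L_{i+2})$ ranges
over the box $B=\Z_{m+1}\times\Z_m\times\Z_{m-1}$. Color a cell $(a,b,c)$ black if
$a-c$ is even, and white otherwise.

\begin{lem}\label{lem:orbit}
On any orbit of $\Lrot$, the pair $(L_i,L_{i+1})$ is uniformly distributed on
$\Z_{m+1}\times\Z_m$. The triple $(L_i,L_{i+1},L_{i+2})$ is uniformly distributed
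on $B$ if $m$ is even. If $m$ is odd, the two color classes have equal size, and
the triple is uniformly distributed on one of them.
\end{lem}

\begin{proof}
Each tuple cycles through a coset of the subgroup generated by the all-ones
vector. For pairs, this subgroup has order $(m+1)m$, so it is the whole group.
For triples, it has order $\lcm(m+1,m,m-1)=|B|/\gcd(m+1,m-1)$. So it is $B$ when
$m$ is even. When $m$ is odd it has index $2$, and hence equals the kernel of the
surjective homomorphism $(a,b,c)\mapsto a-c\bmod 2$, which contains $(1,1,1)$.
\end{proof}

Call a statistic \textbf{local} if it is a sum of functions, each depending on a
single pair $(L_i,L_{i+1})$.

\begin{prop}\label{prop:L}
All local statistics, all peak indicators $p_i=(1-d_i)d_{i+1}$, and all
$x_{i,i+2}$ are homomesic under $\Lrot$.
\end{prop}

\begin{proof}
Local statistics are homomesic by Lemma~\ref{lem:orbit}. By
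Lemma~\ref{lem:code}(1), $p_i$ and $x_{i,i+2}$ are functions on $B$. It suffices
to show, for odd $m$, that each has the same sum on both colors.

By Lemma~\ref{lem:code}(2), $p_i=1$ means $a\le b$ and $c<b$. For fixed $b$, this
is a $(b+1)\times b$ rectangle. One of its sides is even, so it is half black and
half white.

By Lemma~\ref{lem:code}(3), the complement acts on $B$ by
$(a,b,c)\mapsto(m-a,\,m-1-b,\,m-2-c)$. This involution preserves colors and
replaces $x_{i,i+2}$ by $1-x_{i,i+2}$. So $x_{i,i+2}=1$ on exactly half of each
color class.
\end{proof}

\subsection{Statistics related to inversions and descents}

Each $L_i$ and each $d_i$ is local. Any function of $(d_i,d_{i+1})$, such as the
indicator of a valley, a double ascent or a double descent, is a linear
combination of $1$, $d_i$, $d_{i+1}$ and $p_i$. Hence every statistic in the first
two groups of the table is a linear combination of $1$ and the $L_i$, $d_i$,
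$p_i$ and $x_{i,i+2}$, and Proposition~\ref{prop:L} applies.

\subsection{Statistics related to permutation patterns}

\begin{prop}[Statistics 355--360, 423, 435, 437, 709, 1084]\label{prop:pat}
These statistics are local, with the averages in Theorem~\ref{thm:L}.
\end{prop}

\begin{proof}
Consider the occurrences that start at position $i$. Each consists of a head,
either $\sigma_i$ or $\sigma_i\sigma_{i+1}$, and an unordered set of later
letters. The only condition on these letters is how they compare with the head.
So the number of such occurrences depends only on the relative ranks of
$\sigma_i$ and $\sigma_{i+1}$ in $\{\sigma_i,\ldots,\sigma_n\}$, and
Lemma~\ref{lem:code}(1) gives locality. In the four rows of the table, the
numbers of admissible position sets are $\binom{n-1}2$, $\binom n3$,
$\binom{n-1}3$ and $n-2$. Such a set is an occurrence with probability $\frac16$,
$\frac13$, $\frac1{12}$ and $\frac16$, respectively.
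\end{proof}

\subsection{Miscellaneous statistics}

\begin{prop}[Statistics 7, 20, 54, 325, 692, 796, 991, 1377, 1379, 1640]
\label{prop:misc}
These statistics are local, with the averages in Theorem~\ref{thm:L}.
\end{prop}

\begin{proof}
Only Statistics 20, 325 and 1640 are not already written in terms of local
statistics. Sorting the lexicographic predecessors of $\sigma$ by the first
position where they differ from $\sigma$ gives
\begin{equation}\label{eq:rank}
\rank=1+\sum_i(n-i)!\,L_i .
\end{equation}
The tree in Statistic 325 is the increasing tree with root $0$ whose preorder
reading, larger children first, is $0\sigma_1\ldots\sigma_n$. Its width is its
number of leaves \cite{Luschny}. In this reading, a non-leaf is followed by a
child, which is larger. A leaf other than the last is followed by a smaller
sibling of itself or of an ancestor. So the width is $\des+1$. Finally,
Statistic 1640 is $\sum_i(1-d_i)[L_{i+1}=0]=\sum_i[L_i=L_{i+1}=0]$.

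The rank of a random permutation is uniform on $\{1,\ldots,n!\}$, and its code
entries are independent and uniform. So Statistic 20 has average $(n!+1)/2$,
Statistics 7 and 991 have average $\sum_{k=1}^n\frac1k$, and Statistic 1640 has
average $\sum_{m=1}^{n-1}\frac1{m(m+1)}=1-\frac1n$.
\end{proof}

Theorem~\ref{thm:L} is now proved.

\section{Complement and reverse maps}\label{sec:RC}

We state three theorems, prove one criterion, and apply it to each theorem in
turn. For $a<b$, let $y_{ab}=x_{ab}(\sigma^{-1})$, which indicates that the letter
$b$ stands to the left of the letter $a$.

\begin{thm}\label{thm:both}
The following $22$ statistics are homomesic under both $\R$ and $\Comp$.
\end{thm}

{\small
\begin{longtable}{p{2.2cm}p{9.3cm}p{3.2cm}}
Stat & Description & Average\\
\theme{Statistics related to inversions}
18, 246 & $\inv$; $\binom n2-\inv$ & $n(n-1)/4$\\
55, 341 & inversion sum $\sum kD_k$; non-inversion sum $\sum k(n-k-D_k)$
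  & $\frac12\binom{n+1}3$\\
494, 495 & $D_1+D_2+D_3$; $D_1+D_2$ & $\frac{3n-6}2$; $\frac{2n-3}2$\\
538 & even inversions: $D_2+D_4+\cdots$
  & $\frac12\lfloor\frac n2\rfloor\lfloor\frac{n-1}2\rfloor$\\
539 & odd inversions: $D_1+D_3+\cdots$ & $\frac12\lfloor n^2/4\rfloor$\\
677 & standardized bi-alternating inversion number:\newline
  $\frac12\bigl(\lfloor n/2\rfloor^2+\sum_{i<j}(-1)^{j-i}(1-2x_{ij})\bigr)$
  & $\frac12\lfloor n/2\rfloor^2$\\
\theme{Statistics related to descents}
21, 245 & $\des$; $n-1-\des$ & $(n-1)/2$\\
325, 470 & tree width and runs, both $\des+1$ & $(n+1)/2$\\
619 & cyclic descents: $D_1+1-D_{n-1}$ & $n/2$\\
836, 837 & $D_2$; $n-2-D_2$ & $(n-2)/2$\\
1520 & strict $3$-descents: $D_3$ & $(n-3)/2$\\
\theme{Other statistics}
342 & cosine: $\sum i\sigma_i$ & $n(n+1)^2/4$\\
354, 824 & recoils $\des(\sigma^{-1})$; descents plus recoils
  & $\frac{n-1}2$; $n-1$\\
457 & $\pat{1-3-2}+\pat{2-1-3}+\pat{3-2-1}$ & $\frac12\binom n3$\\
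828 & Spearman's rho: $\sum(\sigma_i-i)^2$ & $\binom{n+1}3$\\
\hline
\end{longtable}}

As in \cite{ELMSW}, ``not homomesic'' means that homomesy fails for some $n$. The
last column of the next two tables is used in the proofs and is explained in
Subsection~\ref{sub:compare}.

\begin{thm}\label{thm:C}
Each entry $\sigma_i$ is homomesic under $\Comp$, with average $\frac{n+1}2$, but
not under $\R$. The following $13$ statistics are also homomesic under $\Comp$
but not under $\R$. Moreover, each $L_i$ is homomesic under $\Comp$, with average
$\frac{n-i}2$.
\end{thm}

{\small
\begin{longtable}{llll}
Stat & Description & Average & Profile for $n=5$\\ \hline
1556, 1557 & $L_3$; $L_2$ & $\frac{n-3}2$; $\frac{n-2}2$
  & $(0,0,1,0)$; $(0,1,0,0)$\\
4 & $\maj$ & $n(n-1)/4$ & $(1,2,3,4)$\\
1114, 1115 & odd descents; even descents
  & $\frac12\lceil\frac{n-1}2\rceil$; $\frac12\lfloor\frac{n-1}2\rfloor$
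  & $(1,0,1,0)$; $(0,1,0,1)$\\
1377, 1379 & $\maj-\inv$; $\maj+\inv$ & $0$; $n(n-1)/2$
  & $(0,1,2,3)$; $(2,3,4,5)$\\
20 & $\rank$ & $(n!+1)/2$ & $(24,6,2,1)$\\
54, 740 & $\sigma_1$; $\sigma_n$ & $(n+1)/2$ & $(1,0,0,0)$; $(0,0,0,-1)$\\
692 & $\stat$ & $n(n-1)/4$ & $(4,4,3,2)$\\
662 & staircase size & $(n-1)/2$ & \\
1332 & non-negative steps of the walk & $(n-1)/2$ & \\ \hline
\end{longtable}}

The table corrects two misprints in \cite[Theorem 5.8]{ELMSW}: the average of
Statistic 1377, and the interchanged descriptions of Statistics 1556 and 1557.

\begin{thm}\label{thm:R}
The following $5$ statistics are homomesic under $\R$ but not under $\Comp$.
\end{thm}

{\small
\begin{longtable}{llll}
Stat & Description & Average & Profile for $n=5$\\ \hline
304 & load: $\maj(\R(\sigma^{-1}))=\sum(n-a)(1-y_{a,a+1})$ & $n(n-1)/4$
  & $(-4,-3,-2,-1)$\\
305 & inverse major index: $\sum a\,y_{a,a+1}$ & $n(n-1)/4$ & $(1,2,3,4)$\\
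446 & disorder: $\sum(n-a)\,y_{a,a+1}$ & $n(n-1)/4$ & $(4,3,2,1)$\\
616 & inversion index: $\sum_{a<b}b\,y_{ab}$ & $\binom{n+1}3$ & $(2,3,4,5)$\\
798 & $\makl$ & $n(n-1)/4$ & \\ \hline
\end{longtable}}

\subsection{Comparing the reverse and the complement}\label{sub:compare}

Call a statistic \textbf{linear} if it has the form
$f=w_0+\sum_{i<j}w_{ij}x_{ij}$ with constant coefficients. The coefficients are
unique: if positions $i$ and $j$ hold consecutive values, then swapping these
values changes $x_{ij}$ and no other inversion indicator. The \textbf{profile} of
$f$ is $(w_{12},w_{23},\ldots,w_{n-1,n})$.

\begin{prop}\label{prop:RC}
Every linear statistic is homomesic under $\Comp$. It is homomesic under $\R$ if
and only if $w_{ij}=w_{n+1-j,\,n+1-i}$ for all $i<j$. This condition holds if
$w_{ij}$ depends only on $j-i$, and it fails if the profile is not a palindrome.
The same statements hold with $y$ in place of $x$ and with $\R$ and $\Comp$
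exchanged.
\end{prop}

\begin{proof}
We have $x_{ij}\circ\Comp=1-x_{ij}$ and $x_{ij}\circ\R=1-x_{n+1-j,\,n+1-i}$. So
$f+f\circ\Comp$ is the constant $W=2w_0+\sum w_{ij}$, while
\[
f+f\circ\R=W+\sum_{i<j}(w_{ij}-w_{n+1-j,\,n+1-i})\,x_{ij}.
\]
By uniqueness of coefficients, this is constant exactly when all the differences
vanish. Finally, $\R(\sigma)^{-1}=\Comp(\sigma^{-1})$, so taking inverses
exchanges the orbits of $\R$ with those of $\Comp$.
\end{proof}

Two identities uncover the less obvious linear statistics. For any $i$, and for
any $i<j<k$,
\begin{align}
\sigma_i&=i+\sum_{j>i}x_{ij}-\sum_{h<i}x_{hi},\label{eq:entry}\\
[\,\sigma_i\sigma_j\sigma_k\text{ is ordered like }132,\ 213\text{ or }321\,]
&=x_{ij}+x_{jk}-x_{ik}.\label{eq:triple}
\end{align}
The first counts the $\sigma_i-1$ letters below $\sigma_i$ as
$\sum_{j>i}x_{ij}+\sum_{h<i}(1-x_{hi})$. The second is checked on the six
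possible orders.

\subsection{Statistics homomesic for both maps}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Every statistic in the first two groups is linear, with $w_{ij}$ depending only
on $j-i$. The same is true of Statistics 342 and 828, since \eqref{eq:entry}
gives
\[
\sum_i i\sigma_i=\sum_i i^2-\sum_k kD_k,\qquad
\sum_i(\sigma_i-i)^2=2\sum_i i^2-2\sum_i i\sigma_i=2\sum_k kD_k .
\]
It is also true of Statistic 457, since summing \eqref{eq:triple} over all
triples gives $w_{ij}=(n-j)+(i-1)-(j-i-1)=n-2(j-i)$. Statistic 354 is
$\sum y_{a,a+1}$, and Statistic 824 is its sum with $\des$. Now apply
Proposition~\ref{prop:RC}.
\end{proof}

\subsection{Statistics homomesic for the complement only}

Each $L_i$ is linear, as is each statistic listed with a profile in
Theorem~\ref{thm:C}. This is evident except for the rank, the entries and $\stat$.
For these, use \eqref{eq:rank}, \eqref{eq:entry}, and the following consequence
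of \eqref{eq:triple}:
\[
\stat=\des+\sum_{i+1<k}(x_{i,i+1}+x_{i+1,k}-x_{ik}).
\]
None of the listed profiles is a palindrome. Neither is the profile of
$\sigma_i$ for any $n\ge3$, since its nonzero terms are either a pair $-1,1$ or a
single term at one end. So Proposition~\ref{prop:RC} proves Theorem~\ref{thm:C}
apart from two statistics.

\begin{definition}
The \textbf{walk} of $\sigma$ starts at height $0$ and moves one unit up at each
ascent and one unit down at each descent. Statistic 1332 counts the steps with
both ends at non-negative height. The \textbf{staircase size} is the largest $k$
such that the Lehmer code has a subsequence that is termwise at least
$(k,k-1,\ldots,1)$.
\end{definition}

\begin{prop}[Statistics 662, 1332]
Both statistics satisfy $f+f\circ\Comp=n-1$, and neither is homomesic under $\R$.
\end{prop}

\begin{proof}
The complement reflects the walk in the axis, so each of the $n-1$ steps is
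counted for exactly one of $\sigma$ and $\Comp(\sigma)$.

Let $s_i$ be the staircase size of $(L_i,\ldots,L_n)$. Removing the first term of
a staircase leaves a staircase, so $s_i=s_{i+1}+[L_i>s_{i+1}]$, with $s_n=0$. Use
primes for the values on $\Comp(\sigma)$. If $s_{i+1}+s'_{i+1}=n-i-1$, then the
integers $L_i-s_{i+1}$ and $L'_i-s'_{i+1}$ sum to $1$ by Lemma~\ref{lem:code}(3).
Exactly one of them is positive, so $s_i+s_i'=n-i$. By induction,
$s_1+s_1'=n-1$.

For $n=5$, homomesy under $\R$ would require every orbit to have sum $4$. But
Statistic 1332 has sum $4+2$ on $\{12354,45321\}$, and Statistic 662 has sum $1+2$
on $\{21453,35412\}$.
\end{proof}

\subsection{Statistics homomesic for the reverse only}

The \textbf{disorder} is obtained by scanning $\sigma$ repeatedly from left to
right, removing $1,2,\ldots,n$ in turn, and counting how often a remaining letter
is skipped. A new scan is needed between $a$ and $a+1$ exactly when
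$y_{a,a+1}=1$, and the scan just completed has then skipped the $n-a$ letters
above $a$. This gives the formula in the table. The other three formulas restate
the definitions. No listed profile is a palindrome, so
Proposition~\ref{prop:RC} proves Theorem~\ref{thm:R} apart from one statistic.

\begin{prop}[Statistic 798]
We have $\makl+\makl\circ\R=\binom n2$, and $\makl$ is not homomesic under
$\Comp$.
\end{prop}

\begin{proof}
Reversing the four patterns in $\makl$ and regrouping gives
\[
\makl+\makl\circ\R=
\bigl(\pat{21}+\pat{23-1}+\pat{31-2}+\pat{32-1}\bigr)
+\bigl(\pat{12}+\pat{1-23}+\pat{1-32}+\pat{2-13}\bigr).
\]
The first group counts each inversion $(i,j)$ once, through the pattern in
positions $\{i,i+1,j\}$. The second counts each non-inversion once, through
positions $\{i,j-1,j\}$. So the total is $\binom n2$. On the $\Comp$-orbit
$\{21345,45321\}$, the sum of $\makl$ is $1+6\ne\binom52$.
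\end{proof}

\section{Foata bijection and variations}\label{sec:F}

The maps in this section carry one of $\maj$ and $\inv$ to the other, and nothing
more is needed.

\begin{definition}
The \textbf{Foata bijection} $\F$ fixes words of length one. To pass from
$\tau=\F(\sigma_1\ldots\sigma_i)$ to $\F(\sigma_1\ldots\sigma_{i+1})$, put
$z=\sigma_{i+1}$ and mark the letters of $\tau$ that compare with $z$ as the last
letter of $\tau$ does. Cut $\tau$ after each marked letter, move each marked
letter to the front of its block, and append $z$. The step is reversible because
the new word begins with a marked letter.
\end{definition}

\begin{definition}
Let $\sigma^{\ge i}$ be the subword of letters that are at least $i$. The
\textbf{major code} has $i$-th entry
$\maj(\sigma^{\ge i})-\maj(\sigma^{\ge i+1})$. The
\textbf{Lehmer-code-to-major-code bijection} $\M$ sends $\sigma$ to the permutation
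whose major code is the Lehmer code of $\sigma$.
\end{definition}

The map $\M$ is well defined by the standard insertion argument. Inserting a new
smallest letter in a word of length $k$ raises $\maj$ by $0,1,\ldots,k$ in turn,
if we try the descent slots from right to left and then the other slots from left
to right.

\begin{thm}\label{thm:F}
The statistic $\maj-\inv$ (Statistic 1377) is homomesic with average $0$ under
$\F$, $\F^{-1}$, $\M$ and $\M^{-1}$ (Maps 67, 175, 62 and 73).
\end{thm}

\begin{proof}
The major code sums to $\maj$, so $\maj\circ\M=\inv$. We also have
$\inv\circ\F=\maj$, by the following argument of Foata \cite{Foata}. The word
$\tau$ ends in $\sigma_i$. If $\sigma_i<z$, each unmarked letter loses an inversion
with the letter that jumps over it and gains one with $z$. If $\sigma_i>z$, each
unmarked letter gains an inversion with the letter that jumps over it, and each
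marked letter gains one with $z$. No other inversions change, so the step adds
$i\,d_i$ inversions. Summing either identity over an orbit of its map shows that
$\maj$ and $\inv$ have the same sum on that orbit.
\end{proof}

\section{Kreweras and inverse Kreweras complements}\label{sec:K}

In this section, positions and letters are read modulo $n$, with representatives
$1,\ldots,n$.

\begin{definition}
The \textbf{Kreweras complement} is $\K(\sigma)=c\circ\sigma^{-1}$, where
$c(i)=i+1$. Equivalently,
\begin{equation}\label{eq:K}
\sigma_i=j\iff\K(\sigma)_j=i+1 .
\end{equation}
The numbers of \textbf{exceedances} and \textbf{weak deficiencies} are
$\exc=\sum[\sigma_i>i]$ and $\wdef=\sum[\sigma_i\le i]$.
\end{definition}

\begin{thm}\label{thm:K}
Under $\K$ and $\K^{-1}$, the following statistics are homomesic:
\begin{itemize}
\item Statistic 155, $\exc$, with average $\frac{n-1}2$;
\item Statistic 702, $\wdef$, with average $\frac{n+1}2$;
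\item Statistic 740, $\sigma_n$, with average $\frac{n+1}2$;
\item for even $n$, the entry $\sigma_{n/2}$, with average $\frac{n+1}2$.
\end{itemize}
\end{thm}

\subsection{Orbit structure}

Fix an orbit $\Orb$, and let $A(i,j)=\#\{\sigma\in\Orb\mid\sigma_i=j\}$. Thus $A$ is
the sum of the permutation matrices in $\Orb$.

\begin{lem}\label{lem:K}
For all $i$ and $j$, we have $A(i,j)=A(i,\,2i+1-j)$.
\end{lem}

\begin{proof}
Since $\K$ permutes $\Orb$, \eqref{eq:K} gives $A(i,j)=A(j,i+1)$. Applied twice,
this shows that adding $1$ to both arguments does not change $A$. Now add $i-j$
to both arguments of $A(j,i+1)$.
\end{proof}

\subsection{Kreweras complement homomesies}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
If $i=n$ or $i=n/2$, then Lemma~\ref{lem:K} reads $A(i,j)=A(i,n+1-j)$. The
distribution of $\sigma_i$ on $\Orb$ is therefore symmetric about $\frac{n+1}2$.

By \eqref{eq:K}, position $\sigma_i$ is a weak deficiency of $\K(\sigma)$ exactly
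when $\sigma_i>i$ or $i=n$. Hence $\wdef\circ\K=\exc+1$, and the average of $\wdef$
on $\Orb$ exceeds that of $\exc$ by $1$. The two averages sum to $n$, so they are
$\frac{n+1}2$ and $\frac{n-1}2$.
\end{proof}

\end{document}
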